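\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nklt}{Nklt}

\begin{document}

\title[Birational boundedness of Fano fibrations]{A short proof of birational boundedness of Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorem on birational boundedness of Fano fibrations. Ampleness, birationality and the volume bound are all deduced from one standard lemma on global generation of direct images. The proof uses no induction on dimension, no extremal rays and no connectedness of non-klt loci.
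\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are complex and projective. Terminology is recalled in Subsections \ref{sec notation} and \ref{sec fibrations}.

The Minimal Model Program reduces birational boundedness of varieties of $\epsilon$-Fano type to the case of Mori fiber spaces. To treat those with a base of positive dimension, Jiang proved the following theorem. Its hypotheses, and the integer $r_{n-m}$, are explained in Subsection \ref{sec conjectures}.

\begin{thm}[{\cite[Theorem 1.4]{Jiang}}]\label{thm main}
Let $n>m>0$ and $d>0$ be integers, let $a\geq 0$ be rational, and let $0<\epsilon<1$. Suppose that ${\rm GA}_{n-m}$, ${\rm LCTB}_{n-1}$ and ${\rm BrTBAB}_{n-m}$ are true, and put $r=r_{n-m}$. There are a positive integer $N$ and a number $V$, determined by $n,d,a,\epsilon$, such that for every almost-extremal $(n,d,a,\epsilon)$-Fano fibration $(f:X\to Z,B,H)$ with $\dim Z=m$,
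\begin{itemize}
\item[(i)] $-rK_X+Nf^*H$ is ample, and its linear system defines a birational map;
\item[(ii)] $\Vol(X,-rK_X+Nf^*H)\leq V$.
\end{itemize}
Consequently these varieties $X$ are birationally bounded.
\end{thm}

Our purpose is to give a simpler proof of this theorem, with the same hypotheses and the same conclusions. Beyond general facts such as Bertini's theorems and base change, it needs only Kawamata--Viehweg--Nadel vanishing and Castelnuovo--Mumford regularity.

\subsection{Conjectures and historical remarks}\label{sec conjectures}
The three hypotheses appear as conjectures in \cite{Jiang}.

\begin{hyp}[${\rm BrTBAB}_n$]
For some positive integer $r_n$, the system $|-r_nK_Y|$ defines a birational map for all terminal Fano varieties $Y$ of dimension $n$.
\end{hyp}

\begin{hyp}[${\rm GA}_n$]
For each $0<\epsilon<1$ there is $\mu(n,\epsilon)>0$ such that
\[
\sup\{u\in[0,1]\cap\bQ\mid (Y,(1-u)C+uD)\text{ is lc}\}\geq\mu(n,\epsilon)
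\]
whenever $Y$ is a terminal Fano variety of dimension $n$, $(Y,C)$ is an $\epsilon$-klt log Fano pair, and $0\leq D\sim_\bQ-K_Y$.
\end{hyp}

The infimum of the left side over all $D$ is the invariant $\alpha(Y,C)$ of \cite{Jiang}.

\begin{hyp}[${\rm LCTB}_n$]
For all $d,a,\epsilon$ as in Theorem \ref{thm main} there is $\lambda(n,d,a,\epsilon)>0$ such that $(X,(1+t)B)$ is klt for every almost-extremal $(n,d,a,\epsilon)$-Fano fibration $(f:X\to Z,B,H)$ and every $0<t\leq\lambda(n,d,a,\epsilon)$.
\end{hyp}

Whenever the relevant hypothesis is assumed, $s$ and $t$ denote fixed rational numbers with
\begin{equation}\label{eq st}
\begin{gathered}
0<s<\min\{1,\mu(n-m,\epsilon)\},\\
0<t\leq\min\{\lambda(n-1,1,0,\epsilon),\ \lambda(n-1,d,a+1,\epsilon)\}.
\end{gathered}
\end{equation}
The constants we obtain are
\begin{equation}\label{eq constants}
\begin{gathered}
L=\Big\lfloor a+\frac{a+m+1}{t}\Big\rfloor+1,\qquad N=(r+1)L+m+1,\\
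V=\Big(\frac{r\,(n+d(N+m))}{s}\Big)^n.
\end{gathered}
\end{equation}

The proof in \cite{Jiang} consists of three different arguments. Ampleness comes from Fujino's bound on lengths of extremal rays of non-lc pairs \cite[Theorem 1.1(5)]{Fujino}, whose proof relies on \cite{BCHM}. Birationality is proved by induction on $\dim Z$. The volume is bounded by a second induction, which combines a bound for the volumes of the fibers, a comparison of volumes on $X$ and on a divisor, and the Koll\'ar--Shokurov connectedness lemma. Each induction has its own argument for $\dim Z=1$. Jiang also proves ${\rm LCTB}_2$, in order to apply the theorem to threefolds. That is a separate result, which we do not revisit.

Birkar has since proved all three hypotheses; see \cite[Theorem 1.2]{Bir19} and \cite[Theorem 1.4]{Bir24}. He also strengthened birational boundedness to boundedness \cite[Theorem 1.2]{Bir24}. This work rests on the theory of complements and the BAB theorem, and we use none of it. The corresponding steps in \cite[Section 4]{Bir24} adapt Jiang's arguments. The recent volume estimates of Bie, Du and Yu \cite{BDY} likewise use a flag on the base and connectedness. That method gives a better dependence on $\mu$ than ours: $\mu^{-m}$ times a bound for the volume of the fiber, in place of $\mu^{-n}$.

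\subsection{Sketch of the proof}
If $D-(K_X+\Delta)-mf^*H$ is ample, then $f_*(\OO_X(D)\otimes\JJ(X,\Delta))$ is globally generated (Lemma \ref{lem gg}). We use this fact three times.

With $\Delta=(1+t)B$, it bounds the nef threshold of $-K_X$ with respect to $f^*H$ by a fraction of that threshold plus a constant. This gives ampleness. With $\Delta=0$, it extends all sections of $-rK_F$ from a general fiber $F$ to $X$ in one step. This gives birationality. Finally, if the volume were large, we could choose $\Delta$ klt on the general fiber and with large multiplicity at a given point $x$. The lemma would then produce a divisor on $Z$ whose multiplicity at $f(x)$ exceeds its degree.

The tools are not new. Lemma \ref{lem gg} goes back to Koll\'ar \cite{Kollar}. Bounding a threshold in terms of itself is a device of Viehweg, and we follow the form given to it by Popa and Schnell \cite{PS}. Over a curve, Codogni and Patakfalvi \cite{CP} used positivity of direct images to bound anticanonical nef thresholds in K-stable families. Hypersurfaces of small degree were produced from vanishing theorems by Esnault and Viehweg \cite{EV}. Our volume bound is a relative form of the inequality $\alpha^n\cdot\Vol\leq n^n$ (cf.\ \cite[Section 6]{SOP}). From \cite{Jiang} we keep the division into three steps, the two boundaries $(1+t)B$ and $(1-s)B+sD$, and the way the hypotheses are applied to them (Lemma \ref{lem hyp}, proved again below). Our contribution is to show that Lemma \ref{lem gg} then replaces all three arguments of \cite{Jiang}.

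\section{Preliminaries}

\subsection{Notation and conventions}\label{sec notation}
Our general references are \cite{KM} and \cite{Laz}. In a \emph{pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\bQ$-divisor, and $K_X+\Delta$ is $\bQ$-Cartier. The pair is \emph{$\epsilon$-klt} if all its discrepancies exceed $-1+\epsilon$, and \emph{log Fano} if $-(K_X+\Delta)$ is ample. Its multiplier ideal is
\[
\JJ(X,\Delta)=\pi_*\OO_Y(\lceil K_Y-\pi^*(K_X+\Delta)\rceil)\subset\OO_X,
\]
where $\pi:Y\to X$ is any log resolution. The zero set of this ideal is the non-klt locus $\Nklt(X,\Delta)$.

For a $\bQ$-Cartier $\bQ$-divisor $D$ on an $n$-fold, $\Vol(X,D)$ is the limit of $n!\,h^0(X,\ell D)/\ell^n$ over sufficiently divisible $\ell$. A set of varieties is \emph{birationally bounded} if its members are all birational to fibers of one projective morphism of schemes of finite type.

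We use Bertini's theorem in the following form (cf.\ \cite[Lemma 5.17]{KM}). Let $S$ be a general member of a free linear system on $X$, or a general fiber of a contraction. Then $S$ is normal, and a given log resolution of $(X,\Delta)$ restricts to a log resolution of $(S,\Delta|_S)$ with the same discrepancies. So the properties of being terminal and of being $\epsilon$-klt pass to $S$. Moreover,
\begin{equation}\label{eq bertini}
(S,\Delta|_S)\text{ is klt}\quad\Longrightarrow\quad S\cap\Nklt(X,\Delta)=\emptyset .
\end{equation}

\subsection{$(n,d,a,\epsilon)$-Fano fibrations}\label{sec fibrations}

\begin{definition}[\cite{Jiang}]\label{def fib}
Let $f:X\to Z$ be a morphism of normal varieties with $f_*\OO_X=\OO_Z$ and $\dim Z<\dim X=n$. Suppose that $X$ is terminal and $-K_X$ is $f$-ample. Let $B\geq0$ be a $\bQ$-Cartier $\bQ$-divisor on $X$, and let $H$ be very ample on $Z$. We call $(f:X\to Z,B,H)$ an \emph{$(n,d,a,\epsilon)$-Fano fibration} if $H^{\dim Z}=d$, the pair $(X,B)$ is $\epsilon$-klt, and
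\[
A:=-(K_X+B)+af^*H
\]
is ample. It is \emph{almost-extremal} if the vertical part of $B$ is $\bQ$-linearly trivial over $Z$. When $Z$ is a point, the convention is $H=0$ and $d=1$.
\end{definition}

From now on we keep the notation $A$ and write $G=f^*H$. The hypotheses LCTB and GA enter only through the next lemma.

\begin{lem}\label{lem hyp}
Let $(f:X\to Z,B,H)$ be an $(n,d,a,\epsilon)$-Fano fibration with $\dim Z=m>0$.
\begin{enumerate}
\item If ${\rm LCTB}_{n-1}$ holds and the fibration is almost-extremal, then the set $\Sigma=f(\Nklt(X,(1+t)B))$ is finite.
\item If ${\rm GA}_{n-m}$ holds and $0\leq D\sim_\bQ-K_X+cG$ with $c\in\bQ$, then $\Nklt(X,(1-s)B+sD)$ does not dominate $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
A general fiber $F$ is a terminal Fano variety of dimension $n-m$, and $(F,B|_F)$ is an $\epsilon$-klt log Fano pair.

(1) If $m=1$, then $(F\to{\rm pt},B|_F,0)$ is an almost-extremal $(n-1,1,0,\epsilon)$-Fano fibration. So $(F,(1+t)B|_F)$ is klt, and $\Sigma$ is finite by \eqref{eq bertini}.

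If $m>1$, take a general $Z_1\in|H|$ and put $X_1=f^{-1}(Z_1)$. Adjunction gives
\[
-(K_{X_1}+B|_{X_1})+(a+1)G|_{X_1}\sim_\bQ A|_{X_1},
\]
so $(X_1\to Z_1,B|_{X_1},H|_{Z_1})$ is an $(n-1,d,a+1,\epsilon)$-Fano fibration. A vertical component of $B$ restricts to a vertical divisor. A horizontal component meets $X_1$ in a set which maps onto $Z_1$ and is irreducible, by Bertini's theorem and $m\geq2$. Hence the vertical part of $B|_{X_1}$ is the restriction of that of $B$, and the new fibration is almost-extremal. Therefore $(X_1,(1+t)B|_{X_1})$ is klt. By \eqref{eq bertini} the closed set $\Sigma$ misses the ample divisor $Z_1$, so it is finite.

(2) We have $0\leq D|_F\sim_\bQ-K_F$. The pair $(F,(1-u)B|_F+uD|_F)$ is klt for $u=0$, and by ${\rm GA}_{n-m}$ it is lc for some $u>s$. Discrepancies are affine in $u$, so it is klt for $u=s$. Now apply \eqref{eq bertini}.
\end{proof}

\subsection{Vanishing and global generation}
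We quote two classical results. In the first, the Cartier case is Nadel's theorem and the klt case is that of Kawamata and Viehweg.

\begin{thm}[{\cite[Theorem 9.4.17]{Laz}, \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM}}]\label{thm van}
Let $(X,\Delta)$ be a pair and $D$ a $\bQ$-Cartier Weil divisor such that $D-(K_X+\Delta)$ is ample. If $D$ is Cartier or $(X,\Delta)$ is klt, then $H^i(X,\OO_X(D)\otimes\JJ(X,\Delta))=0$ for all $i>0$.
\end{thm}

\begin{thm}[{Mumford, \cite[Theorem 1.8.5]{Laz}}]\label{thm reg}
Let $H$ be a very ample divisor and $\mathcal{E}$ a coherent sheaf on $Z$. If $H^i(Z,\mathcal{E}(-iH))=0$ for all $i>0$, then $\mathcal{E}$ is globally generated.
\end{thm}

\begin{lem}\label{lem gg}
Let $(X,\Delta)$ be a pair, $f:X\to Z$ a morphism with $\dim Z=m$, and $H$ a very ample divisor on $Z$. Let $D$ be a $\bQ$-Cartier Weil divisor such that
\[
D-(K_X+\Delta)-mf^*H
\]
is ample. If $D$ is Cartier or $(X,\Delta)$ is klt, then $f_*(\OO_X(D)\otimes\JJ(X,\Delta))$ is globally generated.
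\end{lem}

\begin{proof}
Put $\FF=\OO_X(D)\otimes\JJ(X,\Delta)$. Theorem \ref{thm van} gives $H^i(X,\FF(jf^*H))=0$ for $i>0$ and $j\geq-m$. For $j\gg0$, Serre's theorems and the Leray spectral sequence show that $(R^if_*\FF)(jH)$ is globally generated, with space of sections $H^i(X,\FF(jf^*H))$. Hence $R^if_*\FF=0$ for $i>0$. It follows that
\[
H^i(Z,(f_*\FF)(-iH))=H^i(X,\FF(-if^*H))=0\qquad(1\leq i\leq m).
\]
The left side also vanishes for $i>m=\dim Z$, so Theorem \ref{thm reg} applies.
\end{proof}

\section{Boundedness of birationality}
This section proves assertion (i) of Theorem \ref{thm main}, in the following form.

\begin{thm}\label{thm bir}
Suppose that ${\rm LCTB}_{n-1}$ and ${\rm BrTBAB}_{n-m}$ hold. Put $r=r_{n-m}$ and let $L$ be as in \eqref{eq constants}. Let $(f:X\to Z,B,H)$ be an almost-extremal $(n,d,a,\epsilon)$-Fano fibration with $\dim Z=m>0$. For every integer $N\geq(r+1)L+m+1$, the divisor $-rK_X+NG$ is ample and $|-rK_X+NG|$ defines a birational map.
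\end{thm}

We treat ampleness first.

\begin{lem}\label{lem ample}
Let $(f:X\to Z,B,H)$ be an $(n,d,a,\epsilon)$-Fano fibration with $\dim Z=m>0$. Let $t>0$ be any rational number for which $\Sigma=f(\Nklt(X,(1+t)B))$ is finite. Then $-K_X+cG$ is ample for all rational $c>a+(a+m+1)/t$.
\end{lem}

\begin{proof}
Since $-K_X$ is $f$-ample,
\[
\tau=\inf\{c\in\bQ_{\geq0}\mid -K_X+cG\text{ is ample}\}
\]
is finite. As $G$ is nef, $-K_X+cG$ is ample for all rational $c>\tau$. Fix an integer $q>t$ such that $-qK_X$ is Cartier and $f$-free. Given a rational $c>\tau$, put
\[
k=\lceil(q-t)c+(1+t)a\rceil+m,\qquad D=-qK_X+kG.
\]
Then
\[
D-(K_X+(1+t)B)-mG=(q-t)(-K_X+cG)+(1+t)A+\theta G,
\]
where $\theta\geq0$ comes from the rounding. This divisor is ample. By Lemma \ref{lem gg}, the sheaf $f_*(\OO_X(D)\otimes\JJ(X,(1+t)B))$ is globally generated. It is a subsheaf of $f_*\OO_X(D)$, and the two agree outside $\Sigma$. Since $D$ is $f$-free, the base locus of $|D|$ lies in $f^{-1}(\Sigma)$.

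Every curve in $f^{-1}(\Sigma)$ is contracted by $f$, so $D$ has positive degree on it. Thus $D$ is nef. The sum of a nef and an ample divisor is ample, so $\tau\leq k/q$. Therefore
\[
q\tau\leq k\leq(q-t)c+(1+t)a+m+1.
\]
As $c\to\tau$ the terms involving $q$ cancel, and we get $t\tau\leq(1+t)a+m+1$.
\end{proof}

\begin{remark}
The bound in \cite[Lemma 3.2]{Jiang} has $2n$ in place of $m+1$. The bound above is optimal. Let $X=\bP(\OO\oplus\OO(e))\to\bP^m$ with $e>a+m+1$, let $H$ be a hyperplane, and let $S$ be the section with normal bundle $\OO(-e)$. Then $-K_X+cG$ is ample exactly when $c>e-m-1$. The lemma applies to $B=bS$ whenever $1-(a+m+1)/e<b<1-\epsilon$ and $0<t<1/b-1$. For small $\epsilon$, the infimum of the resulting bounds is $e-m-1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm bir}]
By Lemmas \ref{lem hyp}(1) and \ref{lem ample}, $-K_X+LG$ is ample. Hence so is $-rK_X+NG$. Put $D=-rK_X+(N-1)G$. The divisor
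\[
D-K_X-mG=(r+1)(-K_X+LG)+(N-1-m-(r+1)L)G
\]
is ample. By Lemma \ref{lem gg} with $\Delta=0$, the sheaf $f_*\OO_X(D)$ is globally generated.

Let $F$ be the fiber over a general point $z$. Then $\OO_X(D)|_F\cong\OO_F(-rK_F)$, since both sheaves are reflexive and they agree in codimension one. By generic flatness and base change, the fiber of $f_*\OO_X(D)$ at $z$ is $H^0(F,-rK_F)$. Hence
\[
H^0(X,D)\to H^0(F,-rK_F)
\]
is surjective. By ${\rm BrTBAB}_{n-m}$, the map $\phi_{|D|}$ is birational on $F$. So $(f,\phi_{|D|})$ maps $X$ birationally onto its image. This map is defined by the products of sections of $D$ with sections of $H$, and these span a subsystem of $|D+G|=|-rK_X+NG|$.
\end{proof}

\section{Boundedness of volumes}
Assertion (ii) of Theorem \ref{thm main} comes from the following estimate, which is independent of the previous section.

\begin{thm}\label{thm vol}
Suppose that ${\rm GA}_{n-m}$ holds, and let $s$ be as in \eqref{eq st}. For every $(n,d,a,\epsilon)$-Fano fibration $(f:X\to Z,B,H)$ with $\dim Z=m>0$ and every integer $c\geq a$,
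\[
\Vol(X,-K_X+cG)\leq\Big(\frac{n+d(c+m)}{s}\Big)^n.
\]
\end{thm}

\begin{proof}
Put $k=c+m$ and $w=(n+dk)/s$, and suppose that the volume exceeds $w^n$. Choose a point $x\in X$ such that $f$ is smooth at $x$ and $Z$ is smooth at $z=f(x)$. For $\ell$ sufficiently divisible, vanishing to order $\ell w$ at $x$ imposes at most
\[
\binom{\ell w+n-1}{n}=\frac{(\ell w)^n}{n!}+O(\ell^{n-1})
\]
conditions on sections of $\ell(-K_X+cG)$. So there is $0\leq D\sim_\bQ-K_X+cG$ with $\mult_xD\geq w$.

Set $\Delta=(1-s)B+sD$ and $\JJ=\JJ(X,\Delta)$. Then $\mult_x\Delta\geq n+dk$. The exceptional divisor of the blow-up of $x$ has discrepancy $n-1-\mult_x\Delta\leq-(dk+1)$, so
\begin{equation}\label{eq order}
\JJ\subset\mathfrak{m}_x^{dk+1}.
\end{equation}

By Lemma \ref{lem hyp}(2), the ideal $f_*\JJ\subset\OO_Z$ is nonzero. Moreover,
\[
kG-(K_X+\Delta)-mG\sim_\bQ(1-s)(A+(c-a)G)
\]
is ample. By Lemma \ref{lem gg}, $(f_*\JJ)(kH)$ is globally generated, so it has a nonzero section. Let $R\in|kH|$ be the divisor of this section. By \eqref{eq order} and the smoothness of $f$ at $x$,
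\[
dk+1\leq\mult_xf^*R=\mult_zR\leq R\cdot H^{m-1}=dk.
\]
The last inequality holds because $H$ is very ample, so that the multiplicity of each component of $R$ at $z$ is at most its degree. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $N$ and $V$ from \eqref{eq constants}, and put $M=-rK_X+NG$. Theorem \ref{thm bir} gives (i). Since $N\geq a$, Theorem \ref{thm vol} gives
\[
\Vol(X,M)\leq r^n\Vol(X,-K_X+NG)\leq V,
\]
which is (ii). The argument works for any larger $N$, with the corresponding $V$. So the dependence on $m$ is removed by maximizing first $N$, and then $V$, over those $m<n$ for which the hypotheses hold.

Let $W$ be the image of $\phi_{|M|}$. The degree $\ell$ part of its homogeneous coordinate ring embeds in $H^0(X,\ell M)$, so $\deg W\leq\Vol(X,M)\leq V$. By general projection, $X$ is birational to a hypersurface of degree at most $V$ in $\bP^{n+1}$. These hypersurfaces form a bounded family.
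\end{proof}

\end{document}
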